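# Exact Angular Stripes and Giant Skyrmions in Bose Condensates Coupled by Vector Beams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vector beams (VBs) have been predicted to enlarge the angular stripe phase of a Bose–Einstein condensate and to produce giant skyrmions. Both predictions are numerical: the stripes end at a finite critical coupling, and the skyrmions were obtained without interactions. Here we construct VB light shifts for which both states are exact Gross–Pitaevskii ground states. For a spin-1 gas with antiferromagnetic interactions, the stripe is the unique ground state, up to symmetry, at every coupling strength and every interaction strength, in any annular trap. Its $m=0$ component has 100% contrast, and in a flat ring its phase boundary is known in closed form. The solution also covers about $10^3$ atoms of $^{87}$Rb with their natural scattering lengths, with no upper critical coupling. We further show that every smooth spin texture on a disc, including nested giant skyrmions of any charge, is the unique ground state of an explicit two-level Hamiltonian with miscible interactions of any strength.

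## 1. Introduction

Optical coupling of internal states lets neutral atoms experience gauge fields and spin-orbit coupling [1,2]. When the light carries orbital angular momentum (OAM), the result is spin-orbital-angular-momentum coupling (SOAMC) [3], which has been realized in Bose–Einstein condensates (BECs) [4]. A central prediction is the angular stripe phase, in which two degenerate states of different angular momentum interfere and break the rotational symmetry.

This phase is fragile because the interference modulates the total density, which costs interaction energy. For $^{87}$Rb, Chiu et al. [5] optimized the beams and found contrasts of about 30%, with a detuning window of about 1 Hz in their phase diagram. A Feshbach resonance in $^{41}$K widens the window to about 100 Hz [6]. In these studies, and in those of high-order beams [7] and spin-1 gases [8], the stripes are found numerically or variationally and give way to other phases as the coupling grows.

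VBs offer more freedom. Wang et al. [9] showed that tightly focused VBs combine a definite OAM transfer with a spatially dependent Zeeman shift. Taking $a_{\uparrow\downarrow}=a_{\uparrow\uparrow}/2$, they raised the critical coupling by three orders of magnitude, to about $h\times85$ Hz. For a noninteracting gas they also found giant skyrmions of charge $\pm5$.

In this work, we use that freedom to write the single-particle energy as a sum of squares, and then solve the interacting problem exactly. First, by retaining all three $F=1$ sublevels, we obtain angular stripes that cost no density energy and have *no upper critical coupling*. The stripes appear in the spin-resolved densities, while the total density stays axisymmetric. Second, in the two-level setting of Ref. [9], we make any prescribed spin texture the ground state of an interacting gas.

Several ingredients are known. Degenerate dark states come from tripod schemes [10], and spin stripes with uniform total density occur with Rashba coupling [11]. Tensor couplings have been proposed for visible linear stripes [12], and spin-dependent traps for stabilizing them [13]. Compensation of the geometric scalar potential is used in ideal flux lattices [14]. Vortices in dark-state condensates were studied numerically in Ref. [15]. To our knowledge, the finite-coupling Hamiltonians below and their exact interacting ground states are new.

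## 2. Coupling scheme

Consider a pancake-shaped spin-1 BEC in the focal plane, in an annulus $R_1<\rho<R_2$ with $R_1>0$ and with hard or reflecting walls. We set $\hbar^2/2M=1$. In Cartesian spin components, the density is $n=|\Psi|^2$ and the spin density is $\mathbf F=\Psi^\dagger\hat{\mathbf F}\Psi=-i\Psi^*\times\Psi$. Ground states minimize the Gross–Pitaevskii (GP) functional [16]

$$
E=\int d^2\rho\Big[|\nabla\Psi|^2+\Psi^\dagger(U-\mu+V_{\rm VB})\Psi+\frac{c_0}{2}n^2+\frac{c_2}{2}|\mathbf F|^2\Big].\tag{1}
$$

Here $U(\rho)$ is the trap, $c_0>0$ and $c_0+c_2>0$. The chemical potential $\mu$ is large enough that the minimizer is nonzero.

Choose integers $\ell>k\ge1$, and define $\cos\eta=k/\ell$ and $p=\ell\sin\eta$. We use the orthonormal frame

$$
\begin{aligned}
\mathbf e_1&=(\cos\eta\cos\ell\varphi,\ \cos\eta\sin\ell\varphi,\ -\sin\eta),\\
\mathbf e_2&=(-\sin\ell\varphi,\ \cos\ell\varphi,\ 0),\\
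\mathbf d&=(\sin\eta\cos\ell\varphi,\ \sin\eta\sin\ell\varphi,\ \cos\eta).
\end{aligned}\tag{2}
$$

The light shift is

$$
V_{\rm VB}=\Omega(\rho)\,\mathbf{dd}^T+Z(\rho)\,\mathbf d\cdot\hat{\mathbf F}
+\frac{kp(\mathbf e_1\mathbf d^T+\mathbf d\mathbf e_1^T)+3p^2\mathbf{dd}^T-p^2\mathbf e_2\mathbf e_2^T}{\rho^2},\tag{3}
$$

where $U$, $\Omega$ and $Z$ are continuous on the closed annulus.

The first term is a Raman coupling of strength $\Omega$. It transfers OAM $\ell$ between neighboring sublevels and $2\ell$ between $m=\pm1$, and it leaves two states dark. The second term is a spatially dependent Zeeman shift. The third compensates the geometric potential and the nonadiabatic coupling of the dark states. Appendix A describes how VBs generate these terms.

The Hamiltonian conserves the quasiangular momentum (QAM) $L_z+\ell\hat F_z$. Any azimuthal modulation of a sublevel density therefore signals spontaneous symmetry breaking.

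## 3. Angular stripe phase

We begin with the single-particle problem. Write

$$
\Psi=\psi_+\mathbf u_++\psi_-\mathbf u_-+\gamma\,\mathbf d,\qquad \mathbf u_\pm=(\mathbf e_1\pm i\mathbf e_2)/\sqrt2 .
$$

The angular kinetic energy and the last term of Eq. (3) combine exactly into (Appendix B)

$$
\int\frac{d^2\rho}{\rho^2}\big(|D_+|^2+|D_-|^2+|\partial_\varphi\gamma|^2\big),\qquad
D_\pm=(\partial_\varphi\mp ik)\psi_\pm\mp i\sqrt2\,p\,\gamma .\tag{4}
$$

For $Z=0$ and every $\Omega>0$, the lowest states thus have $\gamma=0$ and $\psi_\pm\propto e^{\pm ik\varphi}$. These two minima never move or merge. They are also orthogonal at every point, so their interference does not modulate $n$.

This is where the third level matters. With two levels and a Raman profile of fixed sign, the lowest radial spinor in every QAM sector can be chosen with positive components. Two such spinors always overlap.

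Now we include interactions. For radial functions $f_\pm\ge0$, define the energy of an ordinary binary mixture,

$$
E_b=\int d^2\rho\Big[\sum_\pm\big(f_\pm'^2+(U-\mu\pm Z)f_\pm^2\big)+\frac{c_0}{2}(f_+^2+f_-^2)^2+\frac{c_2}{2}(f_+^2-f_-^2)^2\Big].\tag{5}
$$

Set $\sigma=0$ if $c_2\ge0$. If $c_2<0$, set

$$
\sigma=2|c_2|n_cR_2^2,\qquad n_c=\frac{\max_\rho(\mu-U+|Z|)}{c_0+c_2}.
$$

**Exact reduction** (proved in Appendix C). *Suppose that, on the closed annulus,*

$$
\sigma<1,\qquad \Omega(\rho)>\sigma\Big[\frac{4p^2}{(1-\sigma)\rho^2}+\frac1{R_2^2}\Big].\tag{6}
$$

*Then $\min E=\min E_b$, and the ground states of Eq. (1) are precisely*

$$
\Psi=e^{i\vartheta}\big[f_+e^{ik(\varphi-\varphi_0)}\mathbf u_++f_-e^{-ik(\varphi-\varphi_0)}\mathbf u_-\big],\tag{7}
$$

*where $(f_+,f_-)$ minimizes $E_b$ and $\vartheta,\varphi_0$ are arbitrary constants. For $c_2>0$, the pair $(f_+,f_-)$ is unique.*

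For $c_2\ge0$, condition (6) is simply $\Omega>0$, and the result also holds at fixed atom number. No ansatz, weak-interaction expansion or adiabatic approximation enters the minimization.

The sublevel densities of Eq. (7) are

$$
\begin{aligned}
n_0&=\tfrac12\sin^2\!\eta\,\big[n+2f_+f_-\cos2k(\varphi-\varphi_0)\big],\\
n_{\pm1}&=\tfrac12\big[n-n_0\pm(f_+^2-f_-^2)\cos\eta\big],
\end{aligned}\tag{8}
$$

with $n=f_+^2+f_-^2$. Whenever both components of the mixture are present, the ground state is an angular stripe with exact $C_{2k}$ symmetry. Every even periodicity is available, complementing the odd ones of Ref. [9]. Since $E_b$ does not contain $\Omega$, increasing the coupling changes neither the stripes nor their phase boundary.

For $c_2>0$ and $Z=0$, uniqueness forces $f_+=f_-$, so

$$
\Psi=e^{i\vartheta}\sqrt{n(\rho)}\,\big[\mathbf e_1\cos k(\varphi-\varphi_0)-\mathbf e_2\sin k(\varphi-\varphi_0)\big].\tag{9}
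$$

Here $n(\rho)$ is the scalar GP profile of the trap with coupling $c_0$. This is a polar state whose director is parallel transported as $\mathbf d$ circles its cone. The $m=0$ density is $n\sin^2\eta\cos^2k(\varphi-\varphi_0)$. Its contrast is 100% at every radius, for all $\Omega,c_0,c_2>0$.

The whole phase diagram is explicit in a flat ring with reflecting walls, $U=0$, constant $Z$ and $c_2>0$. Pointwise minimization of Eq. (5) gives a stripe exactly when $|Z|<c_2\mu/c_0$. In that range $n=\mu/c_0$ and $f_+^2-f_-^2=-Z/c_2$, so the $m=0$ contrast is

$$
\mathcal C=\sqrt{1-(Z/c_2n)^2}.\tag{10}
$$

Outside that range, the ground state has definite QAM $k$ or $-k$.

A uniform detuning $\delta\hat F_z$ is not of the form (3), but the stripes survive it at strong coupling. As $\Omega\to\infty$, the ground states converge to Eq. (7) with $Z$ replaced by $Z+k\delta/\ell$ (Appendix D). In the flat ring with $Z=0$, every detuning $|\delta|<(\ell/k)c_2n$ therefore gives stripes for all sufficiently large $\Omega$.

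## 4. Spin texture

Exact ground states also exist for skyrmions, and two levels suffice. Consider a disc of radius $R$ with a reflecting edge, and the interaction energy $\frac12\sum g_{ss'}n_sn_{s'}$ with $s,s'=\uparrow,\downarrow$. We assume that $g$ is positive semidefinite. This includes the $^{87}$Rb pair $m=0,-1$ used in Ref. [9].

Let $\mathbf S$ be any smooth unit spin field with $\partial_\rho\mathbf S=0$ at the edge. Its topological charge density is $q=\mathbf S\cdot(\partial_x\mathbf S\times\partial_y\mathbf S)/4\pi$. Fix $0<\kappa<1$ and $\bar n>0$, and define

$$
\nabla^2K=2\pi q,\qquad K|_{\rho=R}=0,\qquad n_*=\bar n\cosh(2K/\kappa).\tag{11}
$$

Let $\chi$ be a unit spinor with spin $\mathbf S$ and $\operatorname{Im}\chi^\dagger\nabla\chi=\nabla^\perp K$, where $\nabla^\perp=(-\partial_y,\partial_x)$. Put $\Psi_*=\sqrt{n_*}\chi$ and $Y=\nabla^2\Psi_*$. The total potential, including the trap, is

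$$
\begin{aligned}
V&=V_0+\Omega\,(1-\chi\chi^\dagger)-\operatorname{diag}\Big(\sum_{s'}g_{ss'}|\Psi_{*s'}|^2\Big),\\
V_0&=\frac{Y\Psi_*^\dagger+\Psi_*Y^\dagger-(\Psi_*^\dagger Y)\chi\chi^\dagger}{n_*}.
\end{aligned}\tag{12}
$$

**Prescribed texture** (proved in Appendix E). *If $\Omega>|\nabla\mathbf S|^2/(1-\kappa)$ everywhere, then $\Psi_*$ is the unique GP ground state at its atom number, up to a global phase.*

The interaction strength is unrestricted. It enters the design only through the last term of $V$.

For giant skyrmions, take $\chi=(\cos\frac\theta2,\ e^{i\ell\varphi}\sin\frac\theta2)^T$, with $\theta(\rho)=0$ near the origin and $\theta'(R)=0$. Then

$$
K(\rho)=-\ell\int_\rho^R\sin^2\frac{\theta(\rho')}{2}\,\frac{d\rho'}{\rho'} .\tag{13}
$$

Equation (12) now has the form used in Ref. [9]: a radial scalar shift, a radial Zeeman shift, and a Raman term with OAM transfer $\ell$. Each ring in which $\theta$ passes between consecutive multiples of $\pi$ carries charge exactly $\pm\ell$. Both $\ell$ and the number of rings are arbitrary. Because the state is the global minimizer, splitting its multiply quantized vortex raises the energy.

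The density variation in Eq. (11) cannot be avoided in general. Suppose that $\theta=\pi$ and $n_*\propto\rho^{-2\nu}$ on an annulus of logarithmic width $L$. A noninteracting gas can have this ground state, in any local potential, only if

$$
\nu^2\ge\ell^2-\pi^2/L^2\tag{14}
$$

(Appendix E). On wide annuli, Eq. (11) gives $\nu\to\ell/\kappa$. Since $\kappa$ may be arbitrarily close to 1, the exponent is optimal.

## 5. Experimental parameters

For $^{23}$Na, $c_2/c_0\approx0.036$ [17], so Eq. (9) holds for any cloud size and any $\Omega>0$. With $\ell=3$, $k=2$ and $\rho\ge5\ \mu$m, the coefficients of the compensation term are at most about $h\times130$ Hz. In a flat ring with $\mu=h\times1$ kHz, the exact stripe window is $|Z|<h\times36$ Hz.

For $^{87}$Rb, $(c_0+c_2)/c_0=100.40/100.86$ [5]. The interaction is ferromagnetic, so we use $Z(\rho)$ to keep both components present, in the spirit of Ref. [13]. Take a flat reflecting ring with $R_1=1\ \mu$m and $R_2=3\ \mu$m, and let $\epsilon_0=\hbar^2/2MR_2^2\approx h\times6.46$ Hz. Choose $\ell=3$, $k=2$, $\mu=45\epsilon_0$ and

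$$
Z=Z_0-W\cos\zeta,\qquad \zeta=\pi\frac{\rho^2-R_1^2}{R_2^2-R_1^2},\qquad W=30\epsilon_0,\qquad |Z_0|\le3\epsilon_0 .\tag{15}
$$

With the axial confinement of Ref. [9], $\omega_z=2\pi\times1033$ Hz, this ring holds about $10^3$ atoms. The atom number and cloud radius thus match that work.

These parameters give $\sigma<0.715$, so Eq. (6) holds whenever

$$
\Omega\ge51\,\frac{\hbar^2}{2M\rho^2}\approx h\times3.0\ \text{kHz}\times(1\ \mu\text{m}/\rho)^2 .
$$

Appendix D shows that both $f_+$ and $f_-$ are nonzero. Hence every ground state is an exact $C_4$ stripe for all such $\Omega$, throughout $|Z_0|\le h\times19$ Hz. The natural scattering lengths suffice, and the critical coupling of about $h\times85$ Hz has no counterpart.

These statements concern the effective mean-field Hamiltonian. The stripe scheme needs more laser tones than that of Ref. [9], and we have not estimated laser power or photon scattering.

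## 6. Summary

We have constructed VB gauge fields whose interacting ground states are known exactly. In a spin-1 gas, two pointwise orthogonal minima reduce the GP problem to a radial binary mixture. The resulting angular stripes have no upper critical coupling. For antiferromagnetic interactions they exist at every coupling and interaction strength, with full $m=0$ contrast. For ferromagnetic interactions the reduction holds under the explicit condition (6).

In a two-level gas, the same approach makes arbitrary spin textures, including nested giant skyrmions, unique interacting ground states. Exact odd-period stripes, and an exact treatment of large ferromagnetic clouds, remain open.

## Appendix A. Light shifts from VBs

We work in the rotating-wave approximation, in the frame rotating at the Larmor frequency. The contact interactions are unchanged in this frame.

A focused VB with total angular momentum $j$ has focal-plane components $E_\pm\propto e^{i(j\mp1)\varphi}$ and $E_z\propto e^{ij\varphi}$ [9]. Let it beat against a strong, uniform reference with polarization $\hat{\mathbf e}_+=(\hat{\mathbf x}+i\hat{\mathbf y})/\sqrt2$. The vector light shift is proportional to

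$$
\hat{\mathbf e}_+^*\times\mathbf E=iE_+\hat{\mathbf z}-iE_z\hat{\mathbf e}_- .
$$

Thus $E_+$ drives $\Delta m=0$, and $E_z$ drives one sign of $\Delta m=\pm1$. A reference of opposite handedness gives the other sign. The beat frequency selects the transition, and $j$ sets its winding.

The radial profile of the selected component is a superposition $\int_0^{u_0}A(u)J_w(u\rho)\,du$. Here $w$ is the winding, $A$ is set by the pupil amplitude, and $u_0$ by the numerical aperture. The uniform closure of these superpositions contains the Taylor coefficients in $u$, namely $\rho^{|w|},\rho^{|w|+2},\dots$. By the Weierstrass theorem, every continuous radial profile can be approximated uniformly. On a disc, the profile must vanish at the origin if $w\ne0$.

The term $Z\,\mathbf d\cdot\hat{\mathbf F}$ is such a first-order shift within $F=1$. For the remaining terms, three tones couple the sublevels $|1,m\rangle$ to $|2,0\rangle$, with amplitude vector $\mathbf w$ and a common large detuning $\Delta$. Eliminating $|2,0\rangle$ at second order gives $\mathbf{ww}^\dagger/\Delta$, of either sign. Tone sets with well-separated detunings add.

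Each remaining term of Eq. (3) is a sum of such rank-one terms. So is the term that cancels the quadratic Zeeman shift. The axisymmetric potentials of Eq. (12) are obtained in the same way, with the third sublevel shifted away.

## Appendix B. Single-particle energy

Write $\Psi=\alpha\mathbf e_1+\beta\mathbf e_2+\gamma\mathbf d$, so that $\psi_\pm=(\alpha\mp i\beta)/\sqrt2$. A dot denotes $\partial_\varphi$. Equation (2) gives $\dot{\mathbf e}_1=k\mathbf e_2$, $\dot{\mathbf e}_2=-k\mathbf e_1-p\mathbf d$ and $\dot{\mathbf d}=p\mathbf e_2$. Hence

$$
|\dot\Psi|^2=|\dot\alpha-k\beta|^2+|\dot\beta+k\alpha+p\gamma|^2+|\dot\gamma-p\beta|^2 .
$$

Expanding the squares shows that

$$
\begin{aligned}
&|\dot\alpha-k\beta|^2+|\dot\beta+k\alpha+2p\gamma|^2+|\dot\gamma|^2\\
&\quad=|\dot\Psi|^2+2kp\operatorname{Re}(\alpha^*\gamma)+3p^2|\gamma|^2-p^2|\beta|^2+2p\,\partial_\varphi\operatorname{Re}(\beta^*\gamma).
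\end{aligned}
$$

The total derivative integrates to zero. The three terms before it are those of Eq. (3). The first two squares on the left sum to $|D_+|^2+|D_-|^2$, which proves Eq. (4).

In this frame, the spin density has components

$$
F_d=|\psi_+|^2-|\psi_-|^2,\qquad F_1=2\operatorname{Im}(\beta^*\gamma),\qquad F_2=2\operatorname{Im}(\gamma^*\alpha).
$$

Therefore

$$
F_d^2\le|\mathbf F|^2\le F_d^2+4n|\gamma|^2 .\tag{B1}
$$

## Appendix C. Interacting condensate

The functional $E_b$ is coercive and has a minimizer by the direct method. Every state of the form (7) has $E=E_b$, so $\min E\le\min E_b$.

For the reverse inequality, let $\langle\cdot\rangle$ denote the azimuthal average, and define

$$
\mathbf a=(|\psi_+|,|\psi_-|,|\gamma|),\qquad r_\pm^2=|\psi_\pm|^2+\tfrac12|\gamma|^2,\qquad f_\pm^2=\langle r_\pm^2\rangle .
$$

This is a mass redistribution of the kind used in Ref. [18]. It preserves $n=r_+^2+r_-^2$ and $F_d=r_+^2-r_-^2$. With $\mathbf r=(r_+,r_-)$, the Cauchy–Schwarz inequality gives

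$$
|\partial_\rho\mathbf a|\le|\partial_\rho\Psi|,\qquad |\partial\mathbf r|\le|\partial\mathbf a|,\qquad f_+'^2+f_-'^2\le\langle|\partial_\rho\mathbf r|^2\rangle,\tag{C1}
$$

where $\partial$ is either derivative.

*Case $c_2\ge0$.* Apply Eqs. (4), (B1) and (C1), and Jensen's inequality to $n^2$ and $F_d^2$. This gives

$$
E[\Psi]\ge E_b[f]+\int d^2\rho\Big[\Omega|\gamma|^2+\frac{|D_+|^2+|D_-|^2}{\rho^2}\Big].
$$

A minimizer must therefore have $\gamma=0$ and $D_\pm=0$. Every step preserves the atom number.

*Case $c_2<0$.* By Eq. (6), we can choose $0<\varepsilon<1-\sigma$ such that

$$
\Omega'\equiv\Omega-\frac{4p^2(\varepsilon^{-1}-1)}{\rho^2}>\frac{\sigma}{R_2^2}=2|c_2|n_c .
$$

Use $|x+y|^2\ge(1-\varepsilon)|x|^2-(\varepsilon^{-1}-1)|y|^2$ in $D_\pm$, together with $|(\partial_\varphi\mp ik)\psi_\pm|\ge\big|\partial_\varphi|\psi_\pm|\big|$. We obtain

$$
E\ge\int d^2\rho\Big[|\partial_\rho\mathbf a|^2+\frac{1-\varepsilon}{\rho^2}|\partial_\varphi\mathbf a|^2+\mathcal W\Big],\tag{C2}
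$$

where

$$
\mathcal W=(U-\mu)n+ZF_d+\Omega'|\gamma|^2+\frac{c_0}2n^2+\frac{c_2}2|\mathbf F|^2 .
$$

For a fixed spinor direction, $|\mathbf F|\le n$ implies

$$
\partial\mathcal W/\partial n\ge U-\mu-|Z|+(c_0+c_2)n,
$$

which is positive for $n>n_c$. Replace $\Psi$ by $\Psi\min(1,\sqrt{n_c/n})$. This projects $\mathbf a$ onto a ball and so does not increase its derivatives. It strictly lowers the right side of Eq. (C2) unless $n\le n_c$ almost everywhere. We may thus assume $n\le n_c$ on that side.

On the ball $|\mathbf r|^2\le n_c$, the function $F_d=r_+^2-r_-^2$ has Lipschitz constant $2\sqrt{n_c}$. Wirtinger's inequality on each circle then gives

$$
\langle F_d^2\rangle-\langle F_d\rangle^2\le4n_c\big\langle|\mathbf r-\langle\mathbf r\rangle|^2\big\rangle\le4n_c\langle|\partial_\varphi\mathbf r|^2\rangle .
$$

Combining this with Eqs. (B1) and (C1) and $\langle n^2\rangle\ge\langle n\rangle^2$ yields

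$$
E\ge E_b[f]+\int d^2\rho\Big[\Big(\Omega'-\frac\sigma{R_2^2}\Big)|\gamma|^2+\Big(\frac{1-\varepsilon}{\rho^2}-\frac{\sigma}{R_2^2}\Big)|\partial_\varphi\mathbf r|^2\Big].
$$

Both coefficients are positive. A minimizer therefore has $n\le n_c$, $\gamma=0$ and $\partial_\varphi|\psi_\pm|=0$. Equality in Eq. (C2) then requires $D_\pm=0$.

*Form of the minimizers.* In both cases $\min E=\min E_b$, and a minimizer has $\psi_\pm=b_\pm(\rho)e^{\pm ik\varphi}$ with $f_\pm=|b_\pm|$ minimizing $E_b$. Each $f_\pm$ is a nonnegative solution of a linear second-order radial equation with bounded coefficients. It is thus either identically zero or positive in the interior. Equality in $|b_\pm'|\ge|f_\pm'|$ makes the phase of $b_\pm$ constant, which proves Eq. (7).

For $c_2>0$, $E_b$ is strictly convex in $(f_+^2,f_-^2)$, so its minimizer is unique.

## Appendix D. Detuning and stripe window

*Uniform detuning.* Let $E_0$ be the functional (1) with Zeeman shift $Z+k\delta/\ell$ and a coupling $\Omega_1$ that satisfies Eq. (6) for this shift. Let $E_\Lambda$ have Zeeman shift $Z$, detuning $\delta\hat F_z$ and coupling $\Omega_1+\Lambda$. Since $F_z=F_d\cos\eta-F_1\sin\eta$ and $|F_1|\le2\sqrt n\,|\gamma|$,

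$$
E_\Lambda[\Psi]\ge E_0[\Psi]-\frac{\delta^2\sin^2\eta}{\Lambda}\int n\,d^2\rho .
$$

The minimizers of $E_0$ have $\gamma=0$, so $\min E_\Lambda\le\min E_0$. The quartic term bounds $\int n$ uniformly for large $\Lambda$. As $\Lambda\to\infty$, minimizers of $E_\Lambda$ therefore form a minimizing sequence for $E_0$.

Such a sequence is bounded in $H^1$. By compactness of the embedding into $L^4$, a subsequence converges in $L^4$ to a state (7). The densities, and their harmonic of order $2k$, converge with it. The same argument applies to errors in $V_{\rm VB}$ that tend uniformly to zero, such as those of Appendix A.

*Coexistence in the rubidium example.* The variable $\zeta$ is uniformly distributed on $[0,\pi]$ with respect to area. If either $f_\pm$ vanishes, dropping the kinetic term and completing the square gives

$$
\frac{E_b}{\text{area}}\ge-\frac{(\mu+|Z_0|)^2+W^2/2}{2(c_0+c_2)} .
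$$

Now take the trial pair $\sqrt{\bar n}\,(\cos\frac\zeta2,\ \sin\frac\zeta2)$. Its kinetic energy per atom is

$$
T=\frac{\pi^2(R_1^2+R_2^2)}{2(R_2^2-R_1^2)^2}=\frac{45\pi^2}{64}\,\epsilon_0<6.94\,\epsilon_0 .
$$

Dropping the negative $c_2$ term and optimizing $\bar n$ gives

$$
\frac{\min E_b}{\text{area}}\le-\frac{(\mu+W/2-T)^2}{2c_0}.
$$

Both components are therefore present in every minimizer if

$$
\frac{c_0+c_2}{c_0}\,(\mu+W/2-T)^2>(\mu+|Z_0|)^2+W^2/2 .
$$

For Eq. (15), the left side exceeds $2800\epsilon_0^2$ and the right side is at most $2754\epsilon_0^2$. Finally, $\sigma\le2\times78\times0.46/100.40<0.715$.

## Appendix E. Skyrmion ground states

We combine the energy splitting and stream-function estimate of Ref. [19] with a bound on spin fluctuations. The density (11) is modeled on the zero modes of Ref. [20].

*The target state.* On a disc, $\mathbf S$ has a smooth spinor lift, and $\operatorname{Im}\chi^\dagger\nabla\chi$ has curl $2\pi q$. A change of phase therefore makes this field equal to $\nabla^\perp K$. At the edge, $K=0$ and $\partial_\rho\mathbf S=0$ imply $\partial_\rho\chi=0$ and $\partial_\rho n_*=0$. The current is

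$$
\mathbf J=\operatorname{Im}\Psi_*^\dagger\nabla\Psi_*=\nabla^\perp\Phi,\qquad \Phi=\frac{\kappa\bar n}{2}\sinh\frac{2K}{\kappa}.
$$

Thus $|\Phi|\le\kappa n_*/2$, and $\Phi=0$ at the edge. Since $\nabla\cdot\mathbf J=0$, the product $\Psi_*^\dagger Y$ is real. Hence $V_0$ is Hermitian, $V_0\Psi_*=\nabla^2\Psi_*$, and the expectation of $V_0$ vanishes on spinors orthogonal to $\chi$.

*Energy splitting.* Define

$$
\mathcal Q[\Psi]=\int\Big[|\nabla\Psi|^2+\Psi^\dagger\big(V_0+\Omega(1-\chi\chi^\dagger)\big)\Psi\Big]d^2\rho .
$$

With $\Delta n_s=|\Psi_s|^2-|\Psi_{*s}|^2$, the GP energy obeys

$$
E[\Psi]-E[\Psi_*]=\mathcal Q[\Psi]+\frac12\int\sum_{ss'}g_{ss'}\Delta n_s\Delta n_{s'}\,d^2\rho\ \ge\ \mathcal Q[\Psi].
$$

Write $\Psi=a\Psi_*+\Xi$ with $\chi^\dagger\Xi=0$. Integration by parts gives

$$
\mathcal Q[a\Psi_*]=\int\big[n_*|\nabla a|^2+2\mathbf J\cdot\operatorname{Im}(a^*\nabla a)\big]d^2\rho .\tag{E1}
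$$

Integrate the current term by parts again, and use $|\operatorname{curl}\operatorname{Im}(a^*\nabla a)|\le|\nabla a|^2$. This shows that

$$
\mathcal Q[a\Psi_*]\ge(1-\kappa)\int n_*|\nabla a|^2d^2\rho .
$$

Because $\Psi_*^\dagger\nabla\Xi=-(\nabla\Psi_*)^\dagger\Xi$, the cross term in $\mathcal Q$ equals

$$
-4\operatorname{Re}\int\nabla a^*\cdot(\nabla\Psi_*)^\dagger\Xi\,d^2\rho .
$$

The part of $\nabla\chi$ orthogonal to $\chi$ has norm $|\nabla\mathbf S|/2$, and $\mathcal Q[\Xi]\ge\int\Omega|\Xi|^2$. Therefore

$$
\mathcal Q[\Psi]\ge\int\Big[(1-\kappa)n_*|\nabla a|^2-2\sqrt{n_*}\,|\nabla a|\,|\nabla\mathbf S|\,|\Xi|+\Omega|\Xi|^2\Big]d^2\rho .
$$

The integrand is positive definite in $(|\nabla a|,|\Xi|)$ when $\Omega>|\nabla\mathbf S|^2/(1-\kappa)$. A minimizer thus has $\Xi=0$ and constant $a$. The atom number fixes $|a|=1$.

*Necessary density variation.* If $\Psi_*$ is a noninteracting ground state in any local potential, Eq. (E1) is the excitation energy of $a\Psi_*$ and must be nonnegative. On an annulus $\rho_1<\rho<\rho_1e^L$ where $\theta=\pi$, the current is $\mathbf J=n_*\ell\,\hat{\boldsymbol\varphi}/\rho$. Choose

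$$
a=e^{-i\ell\varphi}\rho^{\nu}\sin\Big[\frac{\pi}{L}\ln\frac{\rho}{\rho_1}\Big]
$$

on that annulus, and $a=0$ elsewhere. Equation (E1) is then a positive multiple of $\nu^2+\pi^2/L^2-\ell^2$, which proves Eq. (14).

## References

1. N. Goldman, G. Juzeliūnas, P. Öhberg and I. B. Spielman, Rep. Prog. Phys. **77**, 126401 (2014).
2. Y.-J. Lin, K. Jiménez-García and I. B. Spielman, Nature **471**, 83 (2011).
3. M. DeMarco and H. Pu, Phys. Rev. A **91**, 033630 (2015); C. Qu, K. Sun and C. Zhang, Phys. Rev. A **91**, 053630 (2015); K. Sun, C. Qu and C. Zhang, Phys. Rev. A **91**, 063627 (2015).
4. H.-R. Chen et al., Phys. Rev. Lett. **121**, 113204 (2018); D. Zhang et al., Phys. Rev. Lett. **122**, 110402 (2019).
5. N.-C. Chiu, Y. Kawaguchi, S.-K. Yip and Y.-J. Lin, arXiv:2005.12007.
6. X.-L. Chen, S.-G. Peng, P. Zou, X.-J. Liu and H. Hu, arXiv:1901.02595.
7. O. O. Prykhodko and L. V. Zadorozhna, arXiv:2411.01590.
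8. L. Chen, H. Pu and Y. Zhang, arXiv:1512.06276; P. Banger et al., arXiv:2411.17586.
9. H. Wang, S. Zhu, Y. Long, M. Pu and X. Luo, arXiv:2501.15479.
10. J. Ruseckas, G. Juzeliūnas, P. Öhberg and M. Fleischhauer, Phys. Rev. Lett. **95**, 010404 (2005).
11. C. Wang, C. Gao, C.-M. Jian and H. Zhai, Phys. Rev. Lett. **105**, 160403 (2010).
12. X.-W. Luo, K. Sun and C. Zhang, arXiv:1705.03920.
13. G. I. Martone, Y. Li and S. Stringari, Phys. Rev. A **90**, 041604(R) (2014).
14. O. E. Sommer and N. R. Cooper, *Ideal optical flux lattices*, preprint (2025).
15. Y. Braver et al., arXiv:2506.08683.
16. T.-L. Ho, Phys. Rev. Lett. **81**, 742 (1998).
17. S. Knoop et al., Phys. Rev. A **83**, 042704 (2011).
18. L. Lin and I-L. Chern, Discrete Contin. Dyn. Syst. B **19**, 1119 (2014).
19. L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999); A. Aftalion, R. L. Jerrard and J. Royo-Letelier, arXiv:1008.4801.
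20. Y. Aharonov and A. Casher, Phys. Rev. A **19**, 2461 (1979).
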